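\documentclass[a4paper]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cp}{\mathbb{CP}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G_\tau}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\BB}{\mathbf B_\tau}
\newcommand{\Mo}{(M,\omega)}
\newcommand{\Mwo}{(M,\widehat\omega)}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{Symplectic configurations without the h-principle}
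\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gal and K\k{e}dra proved that a symplectic fibration has a closed integral
connection two-form exactly when it is a family of symplectic submanifolds of
$\cp^\infty$, and exactly when its structure group lifts to a certain extension
of the symplectomorphism group. We give a short proof in which the required
embedding is written down by one global formula. The same computation identifies
the universal configuration space with the classifying space of the extension.
\end{abstract}

\maketitle
{\setcounter{tocdepth}{1}\tableofcontents}

\section{Motivation}

A \emph{symplectic configuration} is a family of symplectic submanifolds of a
fixed symplectic manifold, viewed as a fibration over its parameter space. The
notion is due to Gal and K\k{e}dra. Their main theorem \cite[Theorem 2.16]{GK}
characterizes configurations in $\cp^\infty$ in terms of connection forms and in
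terms of structure groups. It rests on their identification of the universal
configuration space with a classifying space \cite[Theorem 2.12]{GK}. This note
gives short proofs of both results.

The difficulty is to produce symplectic embeddings, singly and in families. In
\cite{GK} they come from Gromov's h-principle for immersions \cite{Gr} and its
parametric version, followed by a perturbation to embeddings. More elementary
methods are known. Narasimhan and Ramanan \cite{NR} induce any unitary connection
from the universal one by patching local solutions. Tischler \cite{Ti} starts
with a map to projective space in the right homotopy class and corrects it by
adding small pairs of coordinates, one at a time. Ara\'ujo and Granja \cite{AG}
made Tischler's method parametric, also for open manifolds and more general
targets, and so reproved the key step \cite[Theorem 3.2]{GK} without the
h-principle. Their argument is an induction over a cover by Darboux charts. It
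uses the symplectic neighborhood theorem, a lemma that shrinks the corrections,
and a continuous choice of primitives of exact forms.

We replace these arguments by two formulas. Suppose that $g\colon X\to\cp^m$
pulls back the standard form to $\Om-d\beta$. Embed $X$ in an open simplex, with
barycentric coordinates $x_j$, and write $\beta=\sum a_j\,dx_j$. Then
\[
\bigl[\sqrt{x_1}\,e^{-2\pi i a_1}g:\dots:\sqrt{x_k}\,e^{-2\pi i a_k}g\bigr]
\]
is an embedding which induces $\Om$. No charts, estimates or general position
are involved, and $X$ need not be compact. This formula gives the main theorem.
The second is the rotation $(\cos t\cdot u,\ \sin t\cdot e)$. It contracts a
family of symplectic embeddings $u$, lifted to the Hopf bundle, to a fixed one
$e$, and it gives the classifying space.

The ingredients have earlier sources. Correcting a map by an exact form is
Tischler's strategy. Averaging connections by direct sums, and encoding a
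one-form in amplitudes and phases, go back to \cite{NR}; see also \cite{MMP}. The
rotation is the usual way to contract the infinite sphere, and homotopies of maps
inducing a fixed connection were studied by Schlafly \cite{Sc} and Ramadas
\cite{Ra}. The space of lifted embeddings, and the passage from circle bundles to
lifts of the structure group, are taken from \cite{GK}. What we add is the use of
a single Whitney embedding for the amplitudes. This makes the correction global
and the resulting map injective at the same time. We also observe that the
rotation makes any parametric existence theorem unnecessary.

\subsection*{Organization of the paper}
Section~\ref{S:prelim} contains the definitions, the two theorems, and the formal
implications in the first of them. Section~\ref{S:top} contains the two
constructions. The results of \cite{GK} on holonomy and characteristic classes
are not discussed.

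\section{Preliminaries and statements of results}\label{S:prelim}

\subsection{Circle bundles}
On the unit sphere $S^{2N+1}\subset\C^{N+1}$ consider the one-form
\[
\lambda=\frac1{2\pi}\operatorname{Im}\langle z,dz\rangle,
\qquad \langle z,w\rangle=\sum_l\bar z_lw_l .
\]
Its differential is the pull-back of the standard symplectic form $\om_N$ on
$\cp^N$, which represents the generator $c\in H^2(\cp^\infty;\Z)$. A principal
circle bundle over a manifold $X$ is induced from the Hopf bundle by some map
$g$, and we call $g^*c$ its \emph{class}. Circle bundles, whether continuous or
smooth, are classified by their classes, and every element of $H^2(X;\Z)$ occurs.

Throughout, $\Mo$ is a closed symplectic manifold, $\tau\in H^2(M;\Z)$ is a lift
of $[\om]$, and $p\colon L\to M$ is a smooth circle bundle of class $\tau$. The
open subgroup of $\Symp\Mo$ fixing $\tau$ is denoted by $\Symp\Mwo$.

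\subsection{Symplectic fibrations}
As in \cite{GK}, a symplectic fibration $\Mo\to E\to B$ is a smooth bundle with
structure group $\Symp\Mo$ over a manifold $B$, which need not be compact. A
\emph{closed connection two-form} is a closed two-form on $E$ whose restriction
to each fiber $E_b$ is the symplectic form $\om_b$ of that fiber.

A class $\cT\in H^2(E;\Z)$ \emph{extends} $\tau$ if for every $b$ some
symplectomorphism $M\to E_b$ pulls it back to $\tau$. In that case $B$ is covered
by contractible open sets $U_\alpha$ with smooth symplectic trivializations
\[
\Phi_\alpha\colon U_\alpha\times M\to E|_{U_\alpha},
\qquad \Phi_\alpha^*\cT=\pr_M^*\tau .
\]
We call them \emph{adapted} to $\cT$. Their transition functions take values in
$\Symp\Mwo$.

\subsection{The universal configuration space}
Let $\cS_N$ be the space of symplectic embeddings $f\colon M\to\cp^N$ with
$f^*c=\tau$, in the $C^\infty$ topology, and let $\cS=\bigcup_N\cS_N$. Such
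unions carry the direct limit topology, so a compact subset lies in a finite
stage. Products are taken in compactly generated spaces. We shall see that $\cS$
is path connected, so it is the component $\Symp_\tau(M,\cp^\infty)$ of
\cite{GK}.

The \emph{universal configuration space} is $\BB=\cS/\Symp\Mwo$. The projection
$\cS\to\BB$ is a principal bundle. This belongs to the set-up of \cite{GK}, and
we recall the reason in Remark~\ref{R:moser}. The associated bundle
$M\to M_{\mathbf B}\to\BB$ has an evaluation map
\[
\ev\colon M_{\mathbf B}\to\cp^\infty,\qquad \ev[f,q]=f(q).
\]

\begin{definition}
A symplectic fibration $E\to B$ is an \emph{integral configuration compatible
with $\tau$} if its classifying map lifts, up to homotopy, through
$\BB\to B\Symp\Mo$. Equivalently, $E$ is isomorphic as a $\Symp\Mo$-bundle to the
pull-back of $M_{\mathbf B}$ by a continuous map $B\to\BB$.
\end{definition}

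\subsection{The extension and the main results}
Let $\cG$ be the group of $U(1)$-equivariant homeomorphisms of $L$ that cover
symplectomorphisms of $M$. Convergence in $\cG$ means uniform convergence on $L$
together with $C^\infty$ convergence on $M$. The classification of circle bundles
gives an exact sequence
\[
1\to\Map(M,U(1))\to\cG\to\Symp\Mwo\to1,
\]
where $\Map$ denotes continuous maps.

\begin{theorem}[Gal--K\k{e}dra]\label{T:main}
For a symplectic fibration $\Mo\to E\to B$, each of the following statements
implies the other two.
\begin{enumerate}
\item There are a closed connection two-form $\Om$ on $E$ and a lift
$\cT\in H^2(E;\Z)$ of $[\Om]$ which extends $\tau$.
\item The fibration is an integral configuration compatible with $\tau$.
\item Its structure group lifts to $\cG$.
\end{enumerate}
Moreover, every pair $(\Om,\cT)$ as in \textup{(1)} is induced from $(\om_N,c)$
by an embedding $E\to\cp^N$. Under a suitable identification of $E$ with a
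pull-back of $M_{\mathbf B}$, this embedding is the evaluation map.
\end{theorem}

\begin{proof}
We compare all three statements with the following one.
\begin{itemize}
\item[(0)] Some class $\cT\in H^2(E;\Z)$ extends $\tau$.
\end{itemize}

\smallskip\noindent{\bf (0) $\Rightarrow$ (1).}
This is Thurston's argument \cite[Theorem 6.3]{MS}. Let $\Om_0$ be a closed form
representing the real image of $\cT$, and choose adapted trivializations. Over
$U_\alpha$ we have $(\Phi_\alpha)_*\pr_M^*\om-\Om_0=d\gamma_\alpha$ for some
one-form $\gamma_\alpha$. Take a partition of unity $\rho_\alpha$ on $B$
subordinate to the cover, and put $\Om=\Om_0+d\sum\rho_\alpha\gamma_\alpha$. The
functions $\rho_\alpha$ are constant on $E_b$, so $\Om$ restricts there to
$\Om_0+\sum\rho_\alpha(b)(\om_b-\Om_0)=\om_b$.

\smallskip\noindent{\bf (1) $\Rightarrow$ (2)}
and the last assertion are proved in Section~\ref{SS:12}.

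\smallskip\noindent{\bf (2) $\Rightarrow$ (0).}
The pull-back of $\ev^*c$ to $E$ extends $\tau$.

\smallskip\noindent{\bf (0) $\Rightarrow$ (3).}
Let $P\to E$ be a circle bundle of class $\cT$. For an adapted trivialization,
$\Phi_\alpha^*P$ and $U_\alpha\times L$ have the same class. Hence $\Phi_\alpha$
is covered by a bundle isomorphism
$\widetilde\Phi_\alpha\colon U_\alpha\times L\to P|_{U_\alpha}$. The maps
$\widetilde\Phi_\alpha^{-1}\widetilde\Phi_\beta$ form a continuous $\cG$-valued
cocycle lifting the cocycle of $E$.

\smallskip\noindent{\bf (3) $\Rightarrow$ (0).}
If $E\cong Q\times_{\cG}M$ for a principal $\cG$-bundle $Q$, then
$Q\times_{\cG}L$ is a circle bundle over $E$. It restricts to $L$ on the fibers,
so its class extends $\tau$.
\end{proof}

If a reduction of the structure group to $\Symp\Mwo$ is fixed in advance, the
same proof applies with trivializations belonging to that reduction.

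\begin{theorem}[Gal--K\k{e}dra]\label{T:BG}
The space $\BB$ is a classifying space for $\cG$. Under this identification, the
map $\BB\to B\Symp\Mwo$ classifying $\cS$ is induced by the homomorphism
$\cG\to\Symp\Mwo$.
\end{theorem}

Here spaces are identified up to weak homotopy equivalence, which is also what
the argument in \cite{GK} gives. The proof is in Section~\ref{SS:BG}.

\section{The topology of symplectic configurations}\label{S:top}

\subsection{An explicit embedding}
Both constructions come from one identity.

\begin{lemma}\label{L:sum}
Let $v_1,\dots,v_k$ be smooth maps from a manifold to unit spheres in complex
coordinate spaces. Let $r_j,\varphi_j$ be smooth real functions with
$\sum r_j^2=1$. Then the map
$u=(r_1e^{2\pi i\varphi_1}v_1,\dots,r_ke^{2\pi i\varphi_k}v_k)$ takes values in
the unit sphere of the direct sum, and
\[
u^*\lambda=\sum_j r_j^2\,(v_j^*\lambda+d\varphi_j).
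\]
\end{lemma}

\begin{proof}
The $j$th block $u_j$ has norm $|r_j|$ and satisfies
\[
\langle u_j,du_j\rangle
=r_j\,dr_j+2\pi i\,r_j^2\,d\varphi_j+r_j^2\langle v_j,dv_j\rangle .
\]
Take imaginary parts and sum over $j$.
\end{proof}

\begin{proposition}\label{P:embed}
Let $\Om$ be a closed two-form on a manifold $X$, and let $\cT\in H^2(X;\Z)$ be a
lift of $[\Om]$. Then there is an embedding $f\colon X\to\cp^N$ with
$f^*\om_N=\Om$ and $f^*c=\cT$.
\end{proposition}

\begin{proof}
Since $\cp^\infty=K(\Z,2)$ and $X$ is finite dimensional, there is a smooth map
$g\colon X\to\cp^m$ with $g^*c=\cT$. Thus $\Om=g^*\om_m+d\beta$ for a one-form
$\beta$. By Whitney's theorem there is an embedding
\[
x=(x_1,\dots,x_k)\colon X\to
\Bigl\{y\in\R^k:\ y_j>0,\ \sum y_j=1\Bigr\}\cong\R^{k-1}.
\]
The forms $dx_j$ span $T^*X$. A surjection of vector bundles splits, so
$\beta=\sum a_j\,dx_j$ for some smooth functions $a_j$.

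Let $P\to X$ be the pull-back of the Hopf bundle by $g$, and let
$v\colon P\to S^{2m+1}$ be the equivariant map covering $g$. Regard the functions
and forms on $X$ as living on $P$, and put
\begin{equation}\label{E:formula}
u=\bigl(\sqrt{x_1}\,e^{-2\pi ia_1}v,\ \dots,\ \sqrt{x_k}\,e^{-2\pi ia_k}v\bigr)
\colon P\to S^{2N+1},
\end{equation}
where $N+1=k(m+1)$. This map is equivariant. It therefore covers a smooth map
$f\colon X\to\cp^N$ inducing $P$, and so $f^*c=\cT$. Lemma~\ref{L:sum} gives
$u^*\lambda=v^*\lambda-\sum x_j\,da_j$. Differentiating, we get
\[
f^*\om_N=g^*\om_m+\sum da_j\wedge dx_j=g^*\om_m+d\beta=\Om .
\]
Finally, let $\mu\colon\cp^N\to\R^k$ send the line through a unit vector to the
squared norms of its $k$ blocks. Then $\mu$ is smooth and $\mu\circ f=x$. Since
$x$ is an embedding, so is $f$.
\end{proof}

\begin{remark}
Geometrically, $(x,-a)$ defines a map $X\to\cp^{k-1}$ in action-angle
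coordinates, and \eqref{E:formula} combines it with $g$ by the Segre embedding.
The Segre embedding also appears in the perturbation argument of \cite{GK}. Our
$N$ is larger than the one provided by the h-principle, but neither theorem
involves a bound on $N$.
\end{remark}

\subsection{Proof of Theorem \ref{T:main}, $(1)\Rightarrow(2)$}\label{SS:12}
Apply Proposition~\ref{P:embed} to $(E,\Om,\cT)$. We obtain an embedding
$f\colon E\to\cp^N$ inducing $\Om$ and $\cT$. For trivializations adapted to
$\cT$, the formula $b\mapsto f\circ\Phi_\alpha(b,\cdot)$ defines continuous maps
$U_\alpha\to\cS_N$. On overlaps they differ by the transition functions of $E$,
which lie in $\Symp\Mwo$. Hence they descend to a map $\xi\colon B\to\BB$, and
they are local sections of $\xi^*\cS$ with the same cocycle as $E$. This gives an
isomorphism $E\cong\xi^*M_{\mathbf B}$ under which $f$ is the evaluation map.
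\qed

\subsection{Proof of Theorem \ref{T:BG}}\label{SS:BG}
Let $\cE_N$ be the space of continuous equivariant maps $u\colon L\to S^{2N+1}$
that cover a symplectic embedding $\bar u\colon M\to\cp^N$. Then
$\bar u\in\cS_N$. We use the uniform topology for $u$ together with the
$C^\infty$ topology for $\bar u$. The group $\cG$ acts on $\cE=\bigcup_N\cE_N$ by
composition. By the classification of circle bundles, every element of $\cS$ is
covered by a smooth element of $\cE$. Proposition~\ref{P:embed} shows that $\cS$
is not empty, so we may fix a smooth $e\in\cE_m$.

Given $f\in\cS$ and a continuous equivariant map $w\colon L\to\C^{N+1}$, project
each vector $w(\ell)$ orthogonally to the line $f(p(\ell))$. If the result
vanishes nowhere, divide it by its length and call it $w^f$. This is an element
of $\cE$ covering $f$. It depends continuously on $(w,f)$, and it is smooth when
$w$ is.

\smallskip\noindent{\bf Step 1: $\cE\to\BB$ is a principal $\cG$-bundle.}
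For $u\in\cE$, the map $f\mapsto u^f$ is a section of $\cE\to\cS$ near $\bar u$.
Composing with local sections of $\cS\to\BB$ gives local sections $\sigma$ of
$\cE\to\BB$. Two elements $u,u'$ over the same point of $\BB$ are homeomorphisms
of $L$ onto the same set, and $u^{-1}u'$ is the unique element of $\cG$ carrying
$u$ to $u'$. It depends continuously on $(u,u')$, because $L$ is compact and
$\cS\to\BB$ is principal. Hence $(b,h)\mapsto\sigma(b)h$ is a local
trivialization.

\smallskip\noindent{\bf Step 2: $\cE$ is weakly contractible.}
Let $u_s$, $s\in S^k$, be a continuous family in $\cE$, where $k\ge0$. It lies in
some $\cE_N$.

We first make the family smooth without moving the embeddings $\bar u_s$.
Equivariant maps $L\to\C^{N+1}$ are sections of a vector bundle over $M$, so the
smooth ones are uniformly dense. A partition of unity $\chi_j$ on $S^k$ then
gives a finite sum $w_s=\sum\chi_j(s)w_j$, with each $w_j$ smooth and
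equivariant, such that $|w_s-u_s|<1$ everywhere. Projection to the lines
$\bar u_s$ fixes the unit vectors $u_s$ and does not increase distances.
Therefore $\bigl((1-t)u_s+tw_s\bigr)^{\bar u_s}$ is defined for $0\le t\le1$.
After this homotopy the maps $u_s$ are smooth and depend continuously on $s$ in
the $C^\infty$ topology.

Now put
\[
u_{s,t}=(\cos t\cdot u_s,\ \sin t\cdot e)\colon L\to\C^{N+1}\oplus\C^{m+1},
\qquad 0\le t\le\pi/2 .
\]
For fixed $s$ and $t$, Lemma~\ref{L:sum} gives
\[
d(u_{s,t}^*\lambda)=\cos^2t\cdot p^*\om+\sin^2t\cdot p^*\om=p^*\om .
\]
Thus $\bar u_{s,t}$ induces $\om$, and in particular it is an immersion. It is
injective, because a nonzero block of its homogeneous coordinates determines
$\bar u_s$ or $\bar e$. As $M$ is compact, it is a symplectic embedding. So
$u_{s,t}$ is a homotopy in $\cE_{N+m+1}$ from $u_s$ to the constant family
$(0,e)$. It follows that $\cE$ is weakly contractible, and that its image $\cS$
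is path connected.

\smallskip\noindent{\bf Step 3: conclusion.}
The projections
\[
\BB\longleftarrow(\cE\times E\cG)/\cG\longrightarrow B\cG
\]
are bundles with fibers $E\cG$ and $\cE$, so both are weak equivalences. They
pull back $\cE$ and $E\cG$ to the same $\cG$-bundle. The map $u\mapsto\bar u$ is
equivariant with respect to $\cG\to\Symp\Mwo$. Hence $\cS$ is the bundle
associated with $\cE$ by this homomorphism, which proves the second assertion.
\qed

\begin{remark}\label{R:moser}
For completeness, here is the standard reason why $\cS\to\BB$ is a principal
bundle. Fix $f_0\in\cS_N$. The linear projection to $\cp^N$, followed by a
tubular retraction, gives a map $r$ from a neighborhood of $f_0(M)$ in
$\cp^\infty$ to $M$ with $rf_0=\mathrm{id}$. Consider the embeddings $f$ for
which $rf$ is a diffeomorphism preserving $\tau$ and the segment from $\om$ to
$\om_f=(rf)_*\om$ consists of symplectic forms. They form an invariant open
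neighborhood of $f_0$. The form $\om_f$ is cohomologous to $\om$ and depends only
on the orbit of $f$. Moser's method, with the primitive chosen by Hodge theory,
gives a diffeomorphism $\phi_f$ isotopic to the identity with
$\phi_f^*\om_f=\om$. It is a continuous function of $\om_f$. Then
$f\mapsto\phi_f^{-1}rf$ is a continuous equivariant map to $\Symp\Mwo$, and it
trivializes the bundle over this neighborhood.
\end{remark}

\end{document}
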